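# A short proof that compact divergence-free null hypersurfaces collapse

Claude

*Autonomous unpublished manuscript*

**Abstract**

Rendall proved that, under a condition on the Ricci tensor, a compact divergence-free null hypersurface collapses with bounded curvature and diameter. An elementary proof is given here. The collapsing metrics are obtained by adding a small multiple of an arbitrary Riemannian metric to the induced degenerate one. After one coordinate is rescaled, only one type of second derivative of the metric can be unbounded, and the antisymmetry of the curvature tensor prevents it from contributing. The argument works in any dimension and under a weaker condition on the Ricci tensor.

## 1. Introduction

A compact manifold *collapses*, in the sense of Cheeger and Gromov [5], if it carries Riemannian metrics $h_\epsilon$, $0<\epsilon\le 1$, whose sectional curvatures are bounded in absolute value independently of $\epsilon$ and whose injectivity radii tend to zero, uniformly on the manifold, as $\epsilon\to0$. It *collapses with bounded diameter* if the diameters are bounded as well. Rendall [15] discovered that this notion restricts the topology of horizons in general relativity. The purpose of this paper is to simplify the proof of his theorem.

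Let $(M,g)$ be a smooth Lorentzian manifold of dimension $n+1\ge3$, with Levi-Civita connection $\nabla$ and Ricci tensor $r$. No orientability of any kind is assumed. Hypersurfaces are smooth, connected and without boundary; a disconnected one can be treated component by component. A hypersurface $H$ is *null* if the pull-back $q$ of $g$ to $H$ is everywhere degenerate. Then $q$ is positive semidefinite and its kernel is the normal line of $H$. The integral curves of this line field, the *generators*, are null geodesics, so locally it is spanned by a vector field $L$ with $\nabla_LL=0$. The *expansion* $\theta$ is the divergence, evaluated on $H$, of a null extension of $L$. If it vanishes identically, $H$ is *divergence-free*.

The main result of [15], numbered Theorem 2 there, is the following. It applies in particular when $r=0$.

**Theorem 1** (Rendall) *Let $H$ be a compact divergence-free null hypersurface in a four-dimensional Lorentzian manifold. If $r(Z,X)=0$ for all $Z$ normal and all $X$ tangent to $H$, then $H$ collapses with bounded diameter.*

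Normal vectors to $H$ are also tangent to it, so the hypothesis gives $r(Z,Z)=0$. Theorem 1 is therefore contained in the next statement, which is the one that will be proved.

**Theorem 2** *Let $H$ be a compact divergence-free null hypersurface in $(M,g)$, with $r(Z,Z)\ge0$ for all $Z$ normal to $H$. Then for any Riemannian metric $\gamma$ on $H$ the metrics*
$$h_\epsilon=q+\epsilon^2\gamma,\qquad 0<\epsilon\le1,\tag{1}$$
*collapse $H$ with bounded diameter.*

When $H$ has dimension three the conclusion is very restrictive. As explained in [15], it forces $H$ to be a Seifert manifold or to have a geometric structure of type Sol.

The substance of the theorem is the curvature bound, and two approaches to it are known. In [15] the Lorentzian metric is deformed so that $H$ becomes spacelike, and the Gauss equation is applied. The second fundamental form may diverge, so its singular contributions must be shown to cancel. The ambient curvature terms need a separate evolution equation. The resulting bound on the Ricci tensor suffices because $H$ has dimension three.

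The second approach is intrinsic. By the Raychaudhuri equation $H$ is totally geodesic, and hence $q$ is invariant along the generators (Kupeli [11]). As Hounnonkpe and Minguzzi [10] pointed out, this says that the generators form a Riemannian flow. Carrière [2] (see also [3]) had shown that shrinking a bundle-like metric along such a flow keeps the curvature bounded. The consequence that compact horizons have zero minimal volume is recorded in [14, Theorem 5.12]. Thus the collapse of $H$ in the generality of Theorem 2 is not claimed as new. This approach, however, moves the work into the theorem on flows. The standard calculation for such a deformation splits the tangent bundle into vertical and horizontal parts. It then expresses the new connection, and each type of curvature component, through the O'Neill tensors and their derivatives (see [8, Chapter 2]). The comparison made here is with that calculation, since I have not been able to consult the text of Carrière's own.

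The proof below keeps the Raychaudhuri step, which is common to both approaches, and replaces the curvature calculation by a count of indices. It needs no Gauss equation, horizontal distribution or result on foliations, and no connection coefficient or curvature component has to be worked out. The rescaling of a coordinate is taken from Cheeger and Gromov [5, proof of Theorem 2.1], and was also used by Corro [6] for foliations with closed flat leaves. In those arguments the metric coefficients are independent of the rescaled coordinates, so the metrics converge smoothly. That cannot be assumed here, because a Riemannian flow need not preserve any Riemannian metric [1], and second derivatives of the metric may diverge. The observation on which this paper rests is that those particular derivatives do not enter the curvature.

Section 2 contains the proof of Theorem 2, and section 3 the application to Cauchy horizons.

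## 2. Boundedness of the curvature

The hypotheses of Theorem 2 are assumed throughout this section. Lorentzian geometry is used only in the first lemma, which is standard.

**Lemma 1** *The Lie derivative ${\cal L}_Zq$ vanishes for every local vector field $Z$ on $H$ which is normal to $H$.*

**Proof** For vector fields $X,Y$ tangent to $H$ put
$$B(X,Y)=g(\nabla_XL,Y)=-g(L,\nabla_XY).$$
This tensor is symmetric because $[X,Y]$ is tangent to $H$, and $B(L,\cdot)=0$. It therefore descends to $TH/\mathbb RL$, on which $q$ is positive definite. Its trace there is $\theta$, and the Raychaudhuri equation ([16, Section 9.2], or [7] in any dimension) reads
$$L\theta=-|B|^2-r(L,L).$$
Since $\theta=0$ and $r(L,L)\ge0$, it follows that $B=0$. Writing $Z=fL$ gives
$$({\cal L}_Zq)(X,Y)=g(\nabla_XZ,Y)+g(X,\nabla_YZ)=2fB(X,Y)=0.\qquad\square$$

**Lemma 2** *The sectional curvature of $h_\epsilon$ is bounded in absolute value independently of $\epsilon\in(0,1]$.*

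**Proof** As $H$ is compact, it is enough to obtain a bound near each point. Choose there a normal vector field $Z$ with $\gamma(Z,Z)=1$, and coordinates $x^0,\dots,x^{n-1}$ on $H$ with $Z=\partial/\partial x^0$. Let $K$ be a compact neighbourhood of the point inside this chart. "Bounded" will mean bounded on $K$ independently of $\epsilon$. The indices $a,b$ run from $1$ to $n-1$ and all others from $0$ to $n-1$. By the choice of $Z$ and Lemma 1, the components of $q$ and $\gamma$ in this chart satisfy
$$q_{0i}=0,\qquad \partial q_{ab}/\partial x^0=0,\qquad\gamma_{00}=1,$$
and the matrix $(q_{ab})$ is positive definite.

Now set $y^0=\epsilon x^0$ and $y^a=x^a$. The components of $h_\epsilon$ in the coordinates $y$ are
$$h_{00}=1,\qquad h_{0a}=\epsilon\gamma_{0a},\qquad h_{ab}=q_{ab}+\epsilon^2\gamma_{ab},\tag{2}$$
where $q_{ab}$ and $\gamma_{ij}$ are the same functions on $K$ as before. The matrix (2) is continuous and positive definite on the compact set $K\times[0,1]$, the value $\epsilon=0$ included. Hence it and its inverse $(h^{ij})$ are bounded.

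Let a comma denote differentiation with respect to $y$. We have $\partial/\partial y^a=\partial/\partial x^a$ and $\partial/\partial y^0=\epsilon^{-1}\partial/\partial x^0$, and the latter operator annihilates $q_{ab}$. The powers of $\epsilon$ in (2) therefore show that all first and second derivatives of the $h_{ij}$ are bounded, with the possible exception of
$$h_{0a,00}.$$
This derivative has three indices equal to zero.

In any coordinates the curvature tensor of a metric is
$$R_{ijkl}=\tfrac12\left(h_{il,jk}+h_{jk,il}-h_{ik,jl}-h_{jl,ik}\right)+h^{mp}\left(\Gamma_{mjk}\Gamma_{pil}-\Gamma_{mjl}\Gamma_{pik}\right),\tag{3}$$
where $\Gamma_{mjk}=\frac12(h_{mj,k}+h_{mk,j}-h_{jk,m})$. The terms quadratic in $\Gamma$ are bounded. Each second derivative in (3) carries exactly the indices $i,j,k,l$, so $h_{0a,00}$ can occur only if three of these are zero. But then $i=j$ or $k=l$, and $R_{ijkl}=0$ by antisymmetry. Thus every $R_{ijkl}$ is bounded. Since $(h^{ij})$ is bounded, so is the norm of the curvature tensor, and with it the sectional curvature. $\square$

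**Proof of Theorem 2** The diameters are bounded because $h_\epsilon\le h_1$. By Lemma 2 the sectional curvatures lie in a fixed interval $[-\Lambda,\Lambda]$ with $\Lambda>0$. On a set $K$ as above the volume density of $h_\epsilon$ is
$$\sqrt{\det(h_{ij})}\,|dy|=\epsilon\sqrt{\det(h_{ij})}\,|dx|.$$
Finitely many such sets cover $H$, so ${\rm vol}(H,h_\epsilon)=O(\epsilon)$.

As in [15], the injectivity radius is controlled by volume comparison. Fix $0<\rho<\pi/\sqrt\Lambda$ and let $v(\rho)>0$ be the volume of a ball of radius $\rho$ in the $n$-sphere of curvature $\Lambda$. The Bishop–Günther inequality [4, Chapter 3] states that if the sectional curvature is at most $\Lambda$ and the injectivity radius at $p$ exceeds $\rho$, then the ball of radius $\rho$ about $p$ has volume at least $v(\rho)$. Once $\epsilon$ is so small that ${\rm vol}(H,h_\epsilon)<v(\rho)$, the injectivity radius is therefore at most $\rho$ at every point. Since $\rho$ can be taken arbitrarily small, the theorem follows. $\square$

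The proof uses only that $\gamma$ is smooth, positive semidefinite, and positive on the kernel of $q$. One may thus take for $\gamma$ the pull-back of $g(V,\cdot)\otimes g(V,\cdot)$, where $V$ is a unit timelike vector field defined up to sign. Then (1) is exactly the family studied in [15], with parameter $\lambda=\epsilon^2$, so the curvature bound for that family is recovered too.

## 3. Compact Cauchy horizons

Let $(M,g)$ now be a four-dimensional spacetime obeying the Einstein equations $r=T-\frac12({\rm tr}\,T)g$. The energy-momentum tensor $T$ satisfies the *null energy condition* if $T(N,N)\ge0$ for all null vectors $N$. The causal terminology is that of [9].

**Theorem 3** *If $T$ satisfies the null energy condition and $H$ is a smooth compact Cauchy horizon of a partial Cauchy surface in $(M,g)$, then $H$ collapses with bounded diameter.*

**Proof** For null $N$ the Einstein equations give $r(N,N)=T(N,N)\ge0$. Under this inequality a smooth compact Cauchy horizon of a partial Cauchy surface is a divergence-free null hypersurface ([9, pp. 295–298]; see also [12, 13]). Theorem 2 now applies. $\square$

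The weak energy condition implies the null energy condition by continuity, so this contains Theorem 3 of [15]. The further assumption made there, that $T(N,N)=0$ implies $T(N,X)=0$ for all $X$ orthogonal to $N$, is not needed. Smoothness of $H$ is in fact automatic, by results of Larsson [12] and Minguzzi [13]. Finer information on the topology of $H$ and the dynamics of its generators, based on the structure theory of Riemannian flows, can be found in [10].
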